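\documentclass[a4paper,reqno,11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathbb{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\CK}{\mathcal{C}}
\newcommand{\pa}{\mathcal{P}}
\newcommand{\OO}{\Omega}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\bs}{{\tiny $\blacksquare$}}

\title{\bf The slice Cauchy formula in several variables\\ by reflection of the contour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

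\maketitle

\begin{abstract}
We give a short proof of the Cauchy integral formula of Ghiloni and Perotti for slice regular functions of several variables over a real alternative $^*$-algebra, including the pointwise form of the integrand and the associative version. It rests on the Cauchy formula in one complex variable and on the vanishing of the integral of an odd function over a symmetric contour. The argument also allows each variable to be integrated in a different complex slice.

\vspace{.5em}

\noindent \emph{2020 MSC:} Primary 30G35; Secondary 32A26; 17D05

\noindent \emph{Keywords:} Slice regular functions; Stem functions; Cauchy integral formula; Real alternative algebras
\end{abstract}

\tableofcontents


\section{Introduction}

Slice regular functions of a quaternionic variable go back to Gentili and Struppa \cite{GS}, and their Cauchy kernel to Colombo, Gentili and Sabadini \cite{CGS}. Ghiloni and Perotti \cite{GP11} carried the theory over to real alternative $^*$-algebras by means of stem functions. In that generality, a one variable Cauchy formula valid on the whole domain was obtained by Ghiloni, Perotti and Recupero \cite{GPR}. The theory in $n$ variables was founded in \cite{GP22}. It culminates in a Cauchy formula which recovers a slice regular function $f$ of $n$ non-commuting variables from its values on a product of contours in a single slice $(\C_J)^n$.

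The proofs in \cite{GPR} and \cite{GP22} first establish the formula at the points of that slice, and then extend it to the other points. In \cite{GP22}, the first stage uses the holomorphy of $f$ on the slice, a splitting basis of the algebra, and a comparison between slice and pointwise products. The second uses the representation formula, a sliceness criterion and the identity principle. The pointwise expression of the integrand requires one more extension argument, based on a result about products of reduced slice functions. We know of no other proof in several variables.

Here we prove the formula at all points at once, with none of these tools. We write the ordinary Cauchy formula for the stem function of $f$ and make the denominator of the kernel invariant under reflection of the contour. What remains of the integrand is again a stem function. Its imaginary components are odd and integrate to zero, so the imaginary units in front of them may be replaced by $J$. This replacement gives the slice Cauchy formula.

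Several ingredients have precedents. The proof in \cite{GPR} also starts from the Cauchy formula for the stem function. The evaluation maps $\Phi_I$ used below appear there for $n=1$, and in \cite{GP22} for two quaternionic variables. That the outer normal is a stem function was noted in \cite{GP13}. In one variable, the symmetry of the contour was used by Gantner \cite{Ga} to remove the imaginary unit from the $S$-functional calculus of intrinsic functions, and by Vasilescu \cite{Va} to show that Riesz--Dunford integrals of stem functions preserve a real Banach space. Our contribution is to use this symmetry, in each variable separately, as the proof of the Cauchy formula itself.

The paper is arranged as follows. In the rest of the Introduction we fix notation and show the argument for $n=1$. Section~\ref{sec:slice} contains the definitions in $n$ variables and the reflection lemma. Section~\ref{sec:cauchy} proves the results of \cite[\S3.10]{GP22} under their original hypotheses. Section~\ref{sec:further}, which is not needed for that proof, treats contours in different slices and ordered power series.

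\subsection{Preliminaries}

Throughout, $A$ is a finite dimensional real alternative $^*$-algebra with unity $1\neq0$ and anti-involution $x\mapsto x^c$. We suppose that the set
\[
\cS_A:=\{J\in A: J+J^c=0,\ JJ^c=1\}
\]
is not empty. Each $J\in\cS_A$ satisfies $J^2=-1$, and $\phi_J(\alpha+i\beta):=\alpha+J\beta$ is a $^*$-algebra isomorphism from $\C$ onto $\C_J:=\R+\R J$. The alternative law gives $J(Ja)=-a$, whence
\begin{equation}\label{eq:alt}
u(va)=(uv)a\qquad\text{for all $u,v\in\C_J$ and $a\in A$.}
\end{equation}
We omit brackets in such products. Alternativity will be used only through \eqref{eq:alt}.

Let $\pa(n)$ be the set of subsets of $\{1,\ldots,n\}$. In any algebra, the \emph{ordered product} is
\[
[v_1,\ldots,v_n,a]:=v_1(v_2(\cdots(v_na)\cdots)).
\]
For $K\in\pa(n)$, we write $[(v_h)_{h\in K},a]$ for the same product with the factors $v_h$, $h\notin K$, left out.

The only result we quote is the classical Cauchy formula (see e.g.\ \cite[Theorem 1.2.1]{Ho}). Let $U\subset\C$ be a bounded open set with $\mathscr C^1$ boundary, outer unit normal $\nu:\partial U\to\C$ and arc length $ds$, so that $dw=i\nu\,ds$ on the positively oriented boundary. If $g$ is holomorphic near the closure of $U$, with values in a finite dimensional complex vector space, then
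\begin{equation}\label{eq:classical}
g(z)=\frac1{2\pi}\int_{\partial U}(w-z)^{-1}\nu(w)\,g(w)\,ds\qquad\text{for all $z\in U$.}
\end{equation}

\subsection{The argument in one variable}

Suppose that $U$ is invariant under conjugation. Let $F=F_1+iF_2$ be holomorphic near its closure, with $F_1,F_2$ taking values in $A$ and respectively even and odd under $z\mapsto\overline z$. The induced slice regular function is $f(\phi_I(z))=F_1(z)+IF_2(z)$, for $I\in\cS_A$. With $\delta:=(z-w)(z-\overline w)$, formula \eqref{eq:classical} becomes
\[
2\pi F(z)=\int_{\partial U}\delta^{-1}\,(\overline w\nu F)\,ds-\int_{\partial U}\delta^{-1}z\,(\nu F)\,ds .
\]
The reflection $w\mapsto\overline w$ preserves $\delta$ and $ds$. Each of the two functions in brackets has the form $G_1+iG_2$ with $G_2$ odd. So $G_2$ contributes nothing, and we may write $G_1+JG_2$ instead, for any $J\in\cS_A$. Setting $y:=\phi_J(w)$ and $\nu_J:=\phi_J(\nu)$, we get
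\[
2\pi F(z)=\int_{\partial U}\delta^{-1}\,(y^c\nu_Jf(y))\,ds-\int_{\partial U}\delta^{-1}z\,(\nu_Jf(y))\,ds .
\]
The real linear map $a+ib\mapsto a+Ib$ turns this equality into the slice Cauchy formula at the point $\phi_I(z)$. For $n$ variables, we do the same in the $n$-th tensor power of $\C$.


\section{Slice functions}\label{sec:slice}

\subsection{Basic definitions}

The notions in this subsection are those of \cite{GP22}, written in tensor notation.

Let $B:=\C\otimes_\R\cdots\otimes_\R\C$, with $n$ factors, and let $\iota_h:\C\to B$ be the inclusion of the $h$-th factor. Put $e_h:=\iota_h(i)$. The products $e_K:=\prod_{h\in K}e_h$, $K\in\pa(n)$, form a basis of the commutative and associative algebra $B$. Let $M:=B\otimes_\R A$, with product $(b\otimes a)(b'\otimes a')=bb'\otimes aa'$. We regard $A$ and $B$ as subalgebras of $M$; the elements of $B$ commute and associate with all elements of $M$. In \cite{GP22}, $M$ is denoted $A\otimes\R^{2^n}$, and multiplication by $e_h$ is the complex structure $\mathcal J_h$.

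For $z\in\C^n$, let $\overline z^{\,h}$ be obtained from $z$ by conjugating $z_h$. We call $W\subset\C^n$ \emph{symmetric} if it is invariant under these $n$ reflections. Let $\kappa_h$ be the automorphism of $M$ that conjugates the $h$-th factor of $B$.

\begin{definition}
A function $F=\sum_Ke_KF_K:W\to M$ on a symmetric set, with components $F_K:W\to A$, is a \emph{stem function} if $F(\overline z^{\,h})=\kappa_h(F(z))$ for all $z$ and $h$. Equivalently, under the $h$-th reflection $F_K$ is odd for $h\in K$ and even for $h\notin K$. \bs
\end{definition}

Since the $\kappa_h$ are automorphisms, sums and products of stem functions are stem functions. Constants in $A$ are stem functions, and so is $z\mapsto\iota_h(u(z_h))$ whenever $u$ is a complex function with $u(\overline\zeta)=\overline{u(\zeta)}$.

For $I=(I_1,\ldots,I_n)\in(\cS_A)^n$, put $\phi_I(z):=(\phi_{I_1}(z_1),\ldots,\phi_{I_n}(z_n))$, and let $\Phi_I:M\to A$ be the real linear map determined by
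\begin{equation}\label{eq:Phi}
\Phi_I\big((u_1\otimes\cdots\otimes u_n)\,a\big):=[\phi_{I_1}(u_1),\ldots,\phi_{I_n}(u_n),a].
\end{equation}
In particular, $\Phi_I(e_Ka)=[(I_h)_{h\in K},a]$. When $I=(J,\ldots,J)$, we write $\phi_J$ and $\Phi_J$. In this case
\begin{equation}\label{eq:PhiJ}
\Phi_J\big((u_1\otimes\cdots\otimes u_n)\,m\big)=\phi_J(u_1\cdots u_n)\,\Phi_J(m)\qquad\text{for all $m\in M$.}
\end{equation}
Indeed, for $m=(v_1\otimes\cdots\otimes v_n)a$, both sides equal $\phi_J(u_1v_1\cdots u_nv_n)a$ by \eqref{eq:alt}.

\begin{definition}
Let $\OO_W:=\{\phi_I(z):z\in W,\ I\in(\cS_A)^n\}$. A stem function $F$ on $W$ induces the \emph{slice function} $f=\I(F):\OO_W\to A$ given by
\begin{equation}\label{eq:slice}
f(\phi_I(z)):=\Phi_I(F(z)).
\end{equation}
The \emph{slice tensor product} is $\I(F)\odot\I(G):=\I(FG)$. We call $f$ \emph{slice regular} if $W$ is open, $F$ is of class $\mathscr C^1$ and
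\[
\frac{\partial F}{\partial\alpha_h}+e_h\frac{\partial F}{\partial\beta_h}=0\qquad\text{for all $h$, where $z_h=\alpha_h+i\beta_h$.}
\]
This says that $F$ is holomorphic in $z_h$ when $\C$ acts on $M$ through $\iota_h$. \bs
\end{definition}

\begin{remark}
For completeness, we recall why these definitions make sense. The right-hand side of \eqref{eq:slice} is unchanged when $(z_h,I_h)$ is replaced by $(\overline{z_h},-I_h)$, and it does not depend on $I_h$ when $z_h$ is real. Hence it depends only on the point $\phi_I(z)$. Moreover, $f$ determines $F$, because $J^{|K|}F_K(z)$ is the mean of $(\prod_{h\in K}\epsilon_h)f(\phi_{(\epsilon_1J,\ldots,\epsilon_nJ)}(z))$ over $\epsilon\in\{\pm1\}^n$. This identity serves only to define $\odot$ and is not used again. \bs
\end{remark}

\subsection{The reflection lemma}

\begin{assumption}
From now on, $J\in\cS_A$ is fixed, and $E'_1,\ldots,E'_n$ are bounded open subsets of $\C$, invariant under conjugation, with $\mathscr C^1$ boundaries.
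\end{assumption}

Put $E':=E'_1\times\cdots\times E'_n$ and $\Gamma:=\partial E'_1\times\cdots\times\partial E'_n$. Let $\sigma$ be the product of the arc length measures on $\Gamma$, and let $\nu_h$ be the outer unit normal of $E'_h$. Conjugation is an isometry of $\C$ preserving $E'_h$. Therefore $\sigma$ is invariant under each reflection, and $\nu_h(\overline\zeta)=\overline{\nu_h(\zeta)}$.

\begin{lemma}\label{lem:reflection}
Let $G:\Gamma\to M$ be a continuous stem function, and let $P:\Gamma\to B$ be continuous and invariant under each reflection. Then the following equality holds in $M$:
\[
\int_\Gamma P\,G\,d\sigma=\int_\Gamma P\,\Phi_J(G)\,d\sigma .
\]
\end{lemma}
\begin{proof}
We have $G-\Phi_J(G)=\sum_{K\neq\emptyset}(e_KG_K-J^{|K|}G_K)$. For any $h\in K$, the $K$-th summand changes sign under $w\mapsto\overline w^{\,h}$, while $P$ and $\sigma$ are preserved. So its product with $P$ has integral zero.
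\end{proof}


\section{The Cauchy integral formula}\label{sec:cauchy}

\subsection{The contour and the kernel}

As in \cite{GP22}, put $\OO(E):=\OO_{E'}$ and $\partial^*E:=\phi_J(\Gamma)$. Let $\gamma_h:T_h\to\partial E'_h$ be a positively oriented, piecewise $\mathscr C^1$ parametrization that runs once through each component; here $T_h$ is a finite disjoint union of intervals. For $t\in T:=T_1\times\cdots\times T_n$, set
\[
\gamma(t):=(\gamma_1(t_1),\ldots,\gamma_n(t_n)),\qquad
\xi(t):=\phi_J(\gamma(t)),\qquad
\dot\xi(t):=\phi_J(\dot\gamma_1(t_1)\cdots\dot\gamma_n(t_n)).
\]
Let $\nu_J(w):=\phi_J(\nu_1(w_1)\cdots\nu_n(w_n))$. Since $\dot\gamma_h=i\nu_h(\gamma_h)|\dot\gamma_h|$, the substitution $w=\gamma(t)$ gives
\begin{equation}\label{eq:normal}
\nu_J(w)\,d\sigma(w)=\dot\xi(t)J^{-n}\,dt .
\end{equation}

Let $x=\phi_I(z)\in\OO(E)$ and $y=\phi_J(w)\in\partial^*E$, where $z\in E'$ and $w\in\Gamma$. Put
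\[
\delta_h:=(z_h-w_h)(z_h-\overline{w_h})=z_h^2-2\RE(w_h)z_h+|w_h|^2 .
\]
This number is not zero, because $w_h$ and $\overline{w_h}$ lie on $\partial E'_h$. Hence
\[
\Delta_{y_h}(x_h):=x_h^2-(y_h+y_h^c)x_h+y_hy_h^c=\phi_{I_h}(\delta_h)
\]
is invertible in $\C_{I_h}$. The \emph{Cauchy kernel in the $h$-th variable} is
\[
\CK_{y,h}(x):=\Delta_{y_h}(x_h)^{-1}(y_h^c-x_h).
\]
It is the slice function on $\OO(E)$ induced by $z\mapsto\iota_h(\delta_h^{-1})\,y_h^c-\iota_h(\delta_h^{-1}z_h)$.

\begin{definition}
For $a\in A$, viewed as a constant function, let
\[
[\CK_y,a]_\odot:=\CK_{y,1}\odot(\CK_{y,2}\odot(\cdots(\CK_{y,n}\odot a)\cdots)).
\]
For a function $f$ whose domain contains $\partial^*E$, the \emph{Cauchy integrand} is
\[
C_f(x,t):=[\CK_{\xi(t)},\,\dot\xi(t)J^{-n}f(\xi(t))]_\odot(x).\ \text{ \bs}
\]
\end{definition}

For $K\in\pa(n)$, put $y_K^c:=\prod_{h\in K}y_h^c\in\C_J$, with $y_\emptyset^c:=1$. Let $\CK(x,y,K)$ be the $n$-tuple whose $h$-th entry is $\Delta_{y_h}(x_h)^{-1}$ for $h\in K$ and $\Delta_{y_h}(x_h)^{-1}x_h$ for $h\notin K$. Correspondingly, define
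\[
P_K(z,w):=\prod_{h\in K}\iota_h(\delta_h^{-1})\prod_{h\notin K}\iota_h(-\delta_h^{-1}z_h)\in B .
\]
Like the $\delta_h$, the function $P_K(z,\cdot)$ is invariant under each reflection of $w$. By distributivity, for all $v_1,\ldots,v_n,m\in M$,
\begin{equation}\label{eq:expand}
\Big[\big(\iota_h(\delta_h^{-1})\,v_h-\iota_h(\delta_h^{-1}z_h)\big)_{h=1}^n,\,m\Big]
=\sum_{K\in\pa(n)}P_K(z,w)\,[(v_h)_{h\in K},m].
\end{equation}

\begin{lemma}\label{lem:kernel}
With $x,y,z,w,I$ as above, every $a\in A$ satisfies
\[
[\CK_y,a]_\odot(x)=\sum_{K\in\pa(n)}\Phi_I\big(P_K(z,w)\,(y_K^ca)\big)
=\sum_{K\in\pa(n)}(-1)^{n-|K|}\,[\CK(x,y,K),y_K^ca].
\]
\end{lemma}
\begin{proof}
By the definition of $\odot$, the left-hand side of \eqref{eq:expand} with $v_h=y_h^c$ and $m=a$ is the stem function of $[\CK_y,a]_\odot$. Also $[(y_h^c)_{h\in K},a]=y_K^ca$ by \eqref{eq:alt}. The two equalities are now \eqref{eq:slice} and \eqref{eq:Phi}.
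\end{proof}

\subsection{The general case}

\begin{theorem}[{Ghiloni--Perotti \cite{GP22}}]\label{thm:main}
Let $D\subset\C^n$ be a symmetric open set such that $\OO_D$ contains the closure of $\OO(E)$, and let $f:\OO_D\to A$ be slice regular. For every $x\in\OO(E)$,
\begin{equation}\label{eq:main}
f(x)=(2\pi)^{-n}\int_TC_f(x,t)\,dt .
\end{equation}
In terms of pointwise products, with $y=\xi(t)$, the integrand is
\begin{equation}\label{eq:pointwise}
C_f(x,t)=\sum_{K\in\pa(n)}(-1)^{n-|K|}\big[\CK(x,y,K),\,y_K^c\,\dot\xi(t)J^{-n}f(y)\big].
\end{equation}
\end{theorem}
\begin{proof}
Equality \eqref{eq:pointwise} is a case of Lemma~\ref{lem:kernel}. To prove \eqref{eq:main}, write $f=\I(F)$ and $x=\phi_I(z)$ with $z\in E'$.

The closure of $E'$ lies in $D$. Indeed, for $w$ in that closure, the hypothesis gives $\phi_J(w)=\phi_L(\zeta)$ with $\zeta\in D$ and $L\in(\cS_A)^n$. Then $w_h$ and $\zeta_h$ have the same real part and modulus for each $h$, so $w\in D$ by symmetry.

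We may thus apply \eqref{eq:classical} to $F$ in each variable in turn:
\begin{equation}\label{eq:stemcauchy}
(2\pi)^nF(z)=\int_\Gamma\ \prod_{h=1}^n\iota_h\big((w_h-z_h)^{-1}\nu_h(w_h)\big)\,F(w)\,d\sigma(w).
\end{equation}
Since $(w_h-z_h)^{-1}=\delta_h^{-1}\overline{w_h}-\delta_h^{-1}z_h$, formula \eqref{eq:expand} with $v_h=\iota_h(\overline{w_h})$ turns this into
\begin{equation}\label{eq:split}
(2\pi)^nF(z)=\sum_{K\in\pa(n)}\int_\Gamma P_K(z,w)\,G^K(w)\,d\sigma(w),
\end{equation}
where
\[
G^K(w):=\prod_{h\in K}\iota_h(\overline{w_h})\ \prod_{h=1}^n\iota_h(\nu_h(w_h))\ F(w).
\]
Each $G^K$ is a product of stem functions on $\Gamma$, hence a stem function. By \eqref{eq:PhiJ} and \eqref{eq:slice}, we have $\Phi_J(G^K(w))=y_K^c\,\nu_J(w)f(y)$, where $y=\phi_J(w)$. Lemma~\ref{lem:reflection} therefore gives
\[
(2\pi)^nF(z)=\int_\Gamma\ \sum_{K\in\pa(n)}P_K(z,w)\,\big(y_K^c\,\nu_J(w)f(y)\big)\,d\sigma(w).
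\]
Apply the real linear map $\Phi_I$ to both sides. By \eqref{eq:slice} and Lemma~\ref{lem:kernel}, the result is
\[
(2\pi)^nf(x)=\int_\Gamma[\CK_y,\,\nu_J(w)f(y)]_\odot(x)\,d\sigma(w).
\]
In view of \eqref{eq:normal}, this is \eqref{eq:main}.
\end{proof}

\subsection{The associative case}

The \emph{slice Cauchy kernel} is $C(x,y):=[\CK_y,1]_\odot(x)$. For associative $A$, the symbol $\int_{\partial^*E}p(y)\,dy\,q(y)$ stands for $\int_Tp(\xi(t))\,\dot\xi(t)\,q(\xi(t))\,dt$.

\begin{theorem}[{Ghiloni--Perotti \cite{GP22}}]\label{thm:assoc}
In the situation of Theorem~\ref{thm:main}, let $A$ be associative. For every $x\in\OO(E)$,
\[
f(x)=(2\pi)^{-n}\int_{\partial^*E}C(x,y)\,J^{-n}\,dy\,f(y),
\]
and $C(x,y)=\sum_{K\in\pa(n)}(-1)^{n-|K|}[\CK(x,y,K),y_K^c]$ for every $y\in\partial^*E$.
\end{theorem}
\begin{proof}
The expression for $C$ is Lemma~\ref{lem:kernel} with $a=1$. By associativity, the same lemma gives $[\CK_y,a]_\odot(x)=C(x,y)a$ for all $a\in A$. Insert this in \eqref{eq:main} and note that $\dot\xi(t)$ commutes with $J$.
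\end{proof}


\section{Two further uses of the reflection}\label{sec:further}

\subsection{Contours in different slices}

The proof of Theorem~\ref{thm:main} never uses the holomorphy of $f$ on $(\C_J)^n$. On a product of different slices this property can fail. For instance, the slice regular function $f(x)=x_1x_2$ on $\HH^2$ satisfies $(\partial_{\alpha_2}+j\partial_{\beta_2})f=2i\beta_1$ on $\C_i\times\C_j$. The Cauchy formula nevertheless survives, provided that the factors coming from the contour are multiplied in reverse order.

\begin{proposition}
Let $f$ be as in Theorem~\ref{thm:main}, and let $L\in(\cS_A)^n$. For $w\in\Gamma$ and $K\in\pa(n)$, put $y:=\phi_L(w)$ and
\[
q_{K,h}:=
\begin{cases}
\phi_{L_h}(\overline{w_h}\,\nu_h(w_h))&\text{if $h\in K$,}\\
\phi_{L_h}(\nu_h(w_h))&\text{if $h\notin K$.}
\end{cases}
\]
With $\CK(x,y,K)$ given by the same expression as before, every $x\in\OO(E)$ satisfies
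\[
f(x)=(2\pi)^{-n}\sum_{K\in\pa(n)}(-1)^{n-|K|}\int_\Gamma\big[\CK(x,y,K),[q_{K,n},\ldots,q_{K,1},f(y)]\big]\,d\sigma(w).
\]
\end{proposition}
\begin{proof}
Fix $K$. In \eqref{eq:split} we have $G^K=rF$, where $r=\sum_He_Hr_H$ is a stem function with real components. Let $\lambda_H(a):=[(L_h)_{h\in H},a]$, and let $\lambda_H^*$ be the composition of the same left multiplications in the opposite order. Then
\[
G^K=\sum_{H,H'}r_H\,e_He_{H'}F_{H'},\qquad
[q_{K,n},\ldots,q_{K,1},f(y)]=\sum_{H,H'}r_H\,\lambda_H^*\lambda_{H'}(F_{H'}).
\]
In both sums, a term with $H\neq H'$ is odd under the $h$-th reflection for any $h$ lying in exactly one of $H$ and $H'$. By \eqref{eq:alt}, the term with $H=H'$ equals $(-1)^{|H|}r_HF_H$ in both. So the second sum may replace $G^K$ in \eqref{eq:split}. Now apply $\Phi_I$ and use \eqref{eq:Phi}.
\end{proof}

\subsection{Ordered power series}

We also recover the expansion of \cite[\S3.9]{GP22}. Fix any norm on $A$, and let $D:=\{z\in\C^n:\max_h|z_h|<\rho\}$. For a slice regular function $f=\I(F)$, the slice derivative $\partial f/\partial x_h$ is $\I(\partial F/\partial\alpha_h)$. For $\ell\in\N^n$, let $\partial_\ell f$ be the corresponding iterated derivative.

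\begin{proposition}
A function $f:\OO_D\to A$ is slice regular if and only if
\[
f(x)=\sum_{\ell\in\N^n}[x_1^{\ell_1},\ldots,x_n^{\ell_n},a_\ell]
\]
with coefficients $a_\ell\in A$ such that $\sum_\ell\|a_\ell\|r^{|\ell|}<\infty$ for all $0<r<\rho$. In that case $\ell!\,a_\ell=\partial_\ell f(0)$.
\end{proposition}
\begin{proof}
Put $Z^\ell:=z_1^{\ell_1}\otimes\cdots\otimes z_n^{\ell_n}$. Given such coefficients, $F:=\sum_\ell Z^\ell a_\ell$ converges locally uniformly on $D$ with all its derivatives. It is a stem function, holomorphic in each variable. By \eqref{eq:Phi} it induces $f$, and termwise differentiation gives $\partial_\ell f(0)=\ell!\,a_\ell$.

Conversely, let $f=\I(F)$ be slice regular, and take each $E'_h$ to be the disc $|z_h|<r$, with $r<\rho$. Expanding each $(w_h-z_h)^{-1}$ in \eqref{eq:stemcauchy} as a geometric series gives $F(z)=\sum_\ell Z^\ell a_\ell$ on $E'$, where
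\[
a_\ell:=(2\pi)^{-n}\int_\Gamma\ \prod_{h=1}^n\iota_h\big(w_h^{-\ell_h-1}\nu_h(w_h)\big)\,F(w)\,d\sigma(w).
\]
The integrand is a stem function, so $a_\ell\in A$ by Lemma~\ref{lem:reflection} with $P=1$. The $a_\ell$ are the Taylor coefficients at $0$ of the restriction of $F$ to $D\cap\R^n$, so they do not depend on $r$. The integral shows that $\|a_\ell\|r^{|\ell|}$ is bounded in $\ell$ for each $r<\rho$, which implies the required convergence. Applying $\Phi_I$ yields the series for $f$.
\end{proof}


\end{document}
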